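# Exact Invariant-Mass Endpoints for Arbitrary Decay Topologies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the kinematic endpoint of the invariant mass of any set of final-state particles in any cascade decay. For a chain of any length with massless emissions, the answer is a single closed formula. For arbitrary topologies and masses it is an exact minimax formula whose inner problem is convex. We also identify the trees of two-body decays whose endpoints can be written using radicals.

## 1. Introduction and Scope

This paper is concerned with the largest invariant mass that a chosen set of particles can have when they come from a cascade decay. Such endpoints depend only on the masses in the cascade, so they can constrain those masses even when some decay products are invisible.

The review by Barr and Lester [1] tabulates the endpoints of the three-step $qll$ chain [2,3] and describes those of the four-step gluino chain [4]. It notes how little was known when parts of the longer chain are off shell. Klimek [5] later treated chains with four massless emissions and three-body steps, and Kim, Matchev and Park [6] treated a single step with any number of emissions.

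Branched decays have also been studied. Topologies with two visible and up to two invisible particles were solved in [7], building on [8,9]. Tovey [10] found the endpoint of the total visible mass for a resonance decaying to two semi-invisibly decaying states. A more recent survey is [11].

Each of these calculations deals with particular topologies. We know of no earlier solution for arbitrary subsets of a chain of arbitrary length, or for general branched decays. Both are given here.

### 1.1 Outline

| Topology | What is obtained | Section |
|---|---|---|
| One chain, massless emissions, steps of any multiplicity | One closed formula | 2 |
| Any tree, any masses, decays of any multiplicity | Exact minimax formula with a convex inner problem | 3 |
| Two-body decays forming one chain or a pair of chains | Expressions in square roots | 4.1 |
| Any other tree of two-body decays | No general expression in radicals | 4.2 |

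The geometric facts needed in Section 3 are proved in the appendix.

### 1.2 Decay topologies and notation

A *topology* is a tree of decays starting from one particle, the *root*. Every particle in the tree is on shell, and each unstable particle is strictly heavier than its daughters together. Off-shell intermediates are omitted, so they give rise to decays with three or more daughters.

An *event* is any assignment of physical four-momenta $P_j=(E_j,\mathbf p_j)$ which conserves momentum in each decay. Massless particles are allowed to have zero momentum. We write $p_j=|\mathbf p_j|$ and $T_j=E_j-m_j$.

Let $S$ be a set of *selected* final-state particles, and put

$$Q=\sum_{j\in S}P_j=(E_S,\mathbf Q),\qquad m_S^2=Q^2 .$$

We seek $m_S^{\max}$, the maximum of $m_S$ over all events, and exclude the trivial case $m_S^{\max}=0$. Widths, cuts and detector effects are ignored.

## 2. Endpoints for single cascade decay chains

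### 2.1 The general formula

Consider a chain $A_0\to A_1\to\dots\to A_n$ with $A_n\notin S$. At step $j$, the particle $A_{j-1}$ decays to $A_j$ and one or more massless particles, of which $\nu_j$ are selected. Let $x_j=m_{A_j}^2>0$. A massless $A_n$ is obtained as a limit.

Put $\Delta_j=x_{j-1}-x_j$ and $J=\{j:\nu_j\ge1\}$. For $0\le j\le n$ define

$$W_j=x_j+\sum_{i\in J,\ i\le j}\Delta_i,\qquad t_j=\prod_{i\in J,\ i>j}\frac{x_{i-1}}{x_i},\qquad Y_j=\frac{x_j}{t_j}.$$

The quantities $W_j$ and $Y_j$ iterate the pseudo-particle substitutions of [4]. Finally, let

$$\tau_0=\max_{j:\ \nu_j=1}\frac{x_{j-1}}{x_j},\qquad \hat\tau=\max_{0\le j\le n}\ \min\Big(t_j,\sqrt{W_j/Y_j}\Big),$$

with $\tau_0=1$ if no step has $\nu_j=1$.

**Result 1.** *For every such chain and every $S$,*

$$(m_S^{\max})^2=\Big(1-\frac1\tau\Big)\min_{0\le j\le n}\,(W_j-\tau Y_j),\qquad \tau=\max(\tau_0,\hat\tau).\tag{1}$$

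If every step has $\nu_j=1$, then $W_j=x_0$ and $Y_j=x_n$. The endpoint is then $m_{A_0}-m_{A_n}$, unless some ratio $x_{j-1}/x_j$ exceeds $\sqrt{x_0/x_n}$, in which case

$$(m_S^{\max})^2=\Delta_j\Big(\frac{x_0}{x_{j-1}}-\frac{x_n}{x_j}\Big).$$

For $n=3$ and $n=4$ these are the known $qll$ and $qqll$ edges [3,4].

A case beyond the earlier tables is a chain of five two-body decays in which only the middle emission is left out. There (1) reads

$$(m_{1245}^{\max})^2=\Big(1-\frac1\tau\Big)\min\Big(x_0-\tau\frac{x_2x_5}{x_3},\ x_0-x_2+x_3-\tau x_5\Big),$$

$$\tau=\max\bigg\{\frac{x_0}{x_1},\frac{x_1}{x_2},\frac{x_3}{x_4},\frac{x_4}{x_5},\sqrt{\frac{x_0x_3}{x_2x_5}},\ \min\Big(\frac{x_3}{x_5},\sqrt{\frac{x_0-x_2+x_3}{x_5}}\Big)\bigg\}.$$

**An equivalent form.** Let $G_j=W_j-\tau Y_j$ and $F(\tau)=(1-1/\tau)\min_jG_j$. Neither $W_j$ nor $Y_j$ changes across a step in $J$. Across any other step,

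$$G_{j-1}-G_j=\Delta_j(1-\tau/t_j).\tag{2}$$

The $t_j$ are non-increasing in $j$, and the intervals $[t_h,t_{h-1}]$ with $h\in J$ cover $[1,t_0]$. By (2), the smallest $G_j$ on such an interval is $G_h$. There $F'=W_h/\tau^2-Y_h$.

The ratio $W_j/Y_j$ is non-decreasing in $j$. If $\tau<\min(t_j,\sqrt{W_j/Y_j})$ for some $j$, then $h>j$, and so $F'>0$. If $\tau>\hat\tau$, then $\tau^2>W_{h-1}/Y_{h-1}=W_h/Y_h$, and so $F'<0$. Hence (1) is equivalent to

$$(m_S^{\max})^2=\max_{\tau_0\le\tau\le t_0}F(\tau),\tag{3}$$

which we now prove.

### 2.2 Successive two-body decays

Let $P_j$ be the momentum of $A_j$, and $k_j$ the momentum emitted at step $j$. Let $D_j$ be the total selected momentum emitted after step $j$. In the rest frame of $A_j$ write $D_j^0\pm|\mathbf D_j|=\sqrt{x_j}\,\lambda_j^\pm$, so that $0\le\lambda_j^-\le\lambda_j^+<1$. Then

$$X_j\equiv D_j^2=x_j\lambda_j^-\lambda_j^+,\qquad Z_j\equiv(P_j-D_j)^2=x_j(1-\lambda_j^-)(1-\lambda_j^+).$$

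It follows that, for $0<\lambda<1$,

$$\frac{X_j}{\lambda}+\frac{Z_j}{1-\lambda}=x_j\quad\Longleftrightarrow\quad\lambda\in\{\lambda_j^-,\lambda_j^+\}.\tag{4}$$

Build the event from the bottom of the chain upwards, starting from $X_n=0$ and $Z_n=x_n$. The direction of $k_j$ in the rest frame of $A_j$ is free. The ratio $\lambda_j=k_j\cdot D_j/k_j\cdot P_j$ can therefore take any value in $[\lambda_j^-,\lambda_j^+]$. Since $2k_j\cdot P_j=\Delta_j$,

$$(X_{j-1},Z_{j-1})=\begin{cases}(X_j+\Delta_j\lambda_j,\ Z_j), & j\in J,\\ (X_j,\ Z_j+\Delta_j(1-\lambda_j)), & j\notin J.\end{cases}\tag{5}$$

The quantity to be maximised is $X_0=m_S^2$. Because $1-\lambda_j\ge Z_j/x_j$, induction in (5) gives $Z_j\ge Y_j$.

**The upper bound.** For a given event let $\lambda=\max_j\lambda_j^+=\lambda_h^+$, and put $\tau=1/(1-\lambda)$.

For $j\in J$, the momentum $k_j$ alone gives $\lambda_{j-1}^+\ge\Delta_j/x_{j-1}$. Hence $\tau\ge\tau_0$. Also $\tau\le x_h/Z_h\le t_h\le t_0$. Equations (5) and (4) give

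$$X_0\le X_h+\lambda(W_h-x_h)=\lambda\,(W_h-\tau Z_h).$$

By (5), $W_j-\tau Z_j$ is non-decreasing in $j$, since $\tau(1-\lambda_j)\ge1$. Thus $W_h-\tau Z_h\le G_j$ for all $j\ge h$. For $j<h$ we have $G_j\ge G_h$, by (2) and $\tau\le t_h$. Therefore $X_0\le F(\tau)$.

**Saturating the bound.** Given $\tau\in[\tau_0,t_0]$, put $\lambda=1-1/\tau$ and choose $h\in J$ with $t_h\le\tau\le t_{h-1}$.

For $j>h$, take $\lambda_j=0$ if $j\in J$ and $\lambda_j=\lambda_j^+$ otherwise. This gives $X_h=0$, $Z_h=Y_h$ and $\lambda_h^+=1-1/t_h$. Step $h$ can then produce any $X_{h-1}$ between $0$ and $\Delta_h(1-1/t_h)$.

We choose $X_{h-1}=\lambda(x_{h-1}-\tau Y_h)$. This is non-negative because $\tau\le t_{h-1}$. It is within range because

$$\Delta_h\Big(1-\frac1{t_h}\Big)-\lambda(x_{h-1}-\tau Y_h)=\frac{Y_h}{\tau}(\tau-t_h)\Big(\tau-\frac{x_{h-1}}{x_h}\Big)\ge0 .$$

Equation (4) now holds at level $h-1$, so $\lambda_{h-1}=\lambda$ is allowed. That choice preserves (4), and it can be repeated at every remaining step. The result is $X_0=\lambda G_h=F(\tau)$, which proves (3) for two-body steps.

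### 2.3 Steps with off-shell intermediates

Let $\Omega=\bigcup_{j\in J}[x_j,x_{j-1}]$. Write $|K|$ for the length of a set $K\subset\Omega$, and $\mu(K)=\int_Kdx/x$.

For $t_h\le\tau\le t_{h-1}$, the number $G_h$ is the length of the part of $\Omega$ above $\tau Y_h$. The part below has $\mu=\ln\tau$. Since the uppermost part of $\Omega$ has the greatest length for a given $\mu$,

$$\min_jG_j=\max\{|K|:\ K\subset\Omega,\ \mu(K)=\mu(\Omega)-\ln\tau\}.\tag{6}$$

Any event with non-zero momenta can be read as a longer chain of two-body decays, whose intermediate masses are taken from the event. That chain has a set $\Omega'\subset\Omega$. By Section 2.2 there are $\tau'$ and $K\subset\Omega'$ with

$$m_S^2\le(1-1/\tau')|K|,\qquad \mu(K)=\mu(\Omega')-\ln\tau' .$$

Moreover $\ln\tau'\ge\mu(\Omega'\cap[x_j,x_{j-1}])$ whenever $\nu_j=1$. Define $\tau$ by $\ln\tau=\ln\tau'+\mu(\Omega\setminus\Omega')$. Then $\tau'\le\tau$ and $\tau_0\le\tau\le t_0$, and (6) gives $m_S^2\le F(\tau)$. Events with a vanishing momentum follow by continuity.

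To saturate this bound we make the spare particles soft, as in [5]. Keep one emission at each step with $\nu_j\le1$, choosing the selected one if there is one. At each step with $\nu_j\ge2$, keep two selected emissions, with intermediate squared mass $\sqrt{x_{j-1}x_j}$.

This two-body chain has the same $\Omega$, and hence the same $F$. Its extra conditions $\tau\ge\sqrt{x_{j-1}/x_j}$ hold at the maximum in (3), because $\hat\tau\ge\sqrt{t_0}$. This completes the proof of Result 1.

## 3. Endpoints for multiply branched trees

### 3.1 Pinned frames and the minimax formula

We now allow any topology and any masses. The invariant mass of a system is the least energy it has in any frame, so any rule for choosing a frame bounds $m_S$ by an energy. We show that one of a simple family of rules gives the endpoint exactly. An endpoint thereby becomes a minimisation problem, as in the treatment of the reach of jointed arms by Borcea and Streinu [12].

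Let $b$ be any particle other than the root, let $a$ be its mother, and let $0\le\theta\le1$. We say that an event is *pinned* at $(b,\theta)$ if it is viewed in a frame in which

$$\mathbf p_a\cdot\mathbf p_b=-p_ap_b,\qquad(1-\theta)\,T_a=\theta\,T_b.\tag{7}$$

For massless $b$ we omit $\theta=1$.

Every event has such a frame, and it is unique up to rotations. To find it, start in the rest frame of $a$ and boost along $\mathbf p_b$. Then $T_a$ rises from zero while $T_b$ falls towards zero. In particular, $\theta=0$ puts $a$ at rest and $\theta=1$ puts $b$ at rest.

Define

$$\Phi_b(\theta)=\max\{E_S:\ \text{events pinned at }(b,\theta)\},$$

and call the events attaining this maximum *best events*.

**Result 2.** *For every topology, spectrum and set $S$,*

$$m_S^{\max}=\min_b\ \min_\theta\ \Phi_b(\theta).\tag{8}$$

*Each $\Phi_b(\theta)$ is the maximum of a linear function of the final-state energies over an explicit convex set. For each $b$, the minimum over $\theta$ can be found by bisection.*

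The convex set is defined by energy conservation and the inequalities (A.1) and (A.2) at every decay, together with (A.3) and the linear condition in (7) at the decay of $a$.

Since $m_S\le E_S$, we have $m_S^{\max}\le\Phi_b(\theta)$ for all $b$ and $\theta$. To prove (8) it is enough to find one best event with $\mathbf Q=0$. We take all masses to be positive until Section 3.4.

### 3.2 Properties of best events

Events can be parametrised by a compact set that does not depend on the masses. For each decay, specify the daughters' three-momenta in the mother's rest frame up to a common scale, and fix that scale by energy conservation, as in [13]. The pinned frame depends continuously on these parameters, on $\theta$ and on the masses. Hence $\Phi_b(\theta)$ and $m_S^{\max}$ are continuous.

Let $c$ be the system formed by the sisters of $b$, so that $P_c=P_a-P_b$. An event has three parts:

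- everything outside the decay of $a$;
- $b$ and its descendants;
- $c$ and its descendants.

Write their selected momenta as $K_a$, $K_b$ and $K_c$, so that $Q=K_a+K_b+K_c$. We need three properties.

**(i) Convexity.** *The energies which the particles of a tree can have simultaneously form a convex set. So do the energies of the events pinned at $(b,\theta)$. The best events at $(b,\theta)$ form a connected set.*

This is proved in the appendix.

**(ii) Alignment.** *In a best event, $\mathbf K_j=\kappa_j\mathbf p_j$ with $\kappa_j\ge0$, for each $j\in\{a,b,c\}$ with $\mathbf p_j\ne0$.*

With $P_j$ held fixed, the corresponding part can be varied freely. It therefore has the largest selected energy possible, which we call $V(E_j)$. By (i), $V$ is concave on $[m_j,\infty)$. Being non-negative, it is also non-decreasing.

Let $\kappa_j\ge0$ be the slope of a supporting line at $E_j>m_j$. Viewing the same part from a frame with four-velocity $u$ gives

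$$K_j\cdot u\le V(P_j\cdot u)\le V(E_j)+\kappa_j(P_j\cdot u-E_j).$$

Equality holds at $u=(1,\mathbf 0)$. Differentiating with respect to $\mathbf u$ there gives $\mathbf K_j=\kappa_j\mathbf p_j$.

A composite $c$ is treated as a particle whose mass is the one it has in this event. If it is at threshold, its constituents move together and the argument applies to each of them.

**(iii) Particles at rest.** *If $\mathbf p_a=\mathbf p_b=0$ in a best event, then $\mathbf K_c=0$. In addition, $\mathbf K_a=0$ if $\theta>0$, and $\mathbf K_b=0$ if $\theta<1$.*

Here $c$ is at rest with mass $m_a-m_b$, so it is composite and above threshold. Give $a$ and $b$ oppositely directed momenta with $T_a=\theta\epsilon^2$ and $T_b=(1-\theta)\epsilon^2$. Then $c$ acquires a speed $v_c$ of order $\epsilon$. So does $a$ if $\theta>0$, and so does $b$ if $\theta<1$.

The mass of $c$ changes by $O(\epsilon^2)$. We absorb this by rescaling the three-momenta of its constituents and carrying their descendants along, which changes $K_c$ by $O(\epsilon^2)$.

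Now rotate each part so that $\mathbf K_j$ lies along its new velocity, and boost it. The new event is still pinned, and $E_S$ has increased by $\sum_jv_j|\mathbf K_j|+O(\epsilon^2)$. The first-order term must vanish, which proves (iii).

### 3.3 Derivation of the minimax formula

Suppose that no best event, for any $(b,\theta)$, has $\mathbf Q=0$.

Fix a particle $j$, and consider the best events among those with $j$ at rest. These correspond to $\theta=0$ for any daughter of $j$, and to $\theta=1$ for $j$ itself. Write $\mathbf Q=\mathbf U+\mathbf D$, where $\mathbf D$ comes from $j$ and its descendants.

Rotating the descendants of $j$ leaves the event best. If $|\mathbf U|=|\mathbf D|$, such a rotation would give $\mathbf Q=0$. By connectedness, one of the following therefore holds for all these events.

**Case $|\mathbf D|>|\mathbf U|$.** Then $j$ is unstable. By (iii) with $\theta=0$, no daughter of $j$ is at rest. By (ii), every daughter moves parallel or antiparallel to $\mathbf D$. Their momenta sum to zero, so some daughter $j'$ moves along $+\mathbf D$. By connectedness, this same daughter does so in all these events. Hence $\mathbf Q\cdot\mathbf p_{j'}>0$ in all of them.

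**Case $|\mathbf U|>|\mathbf D|$.** Then $j$ has a mother $j'$. By (iii) with $\theta=1$, the mother is not at rest. The sisters of $j$ have total momentum $\mathbf p_{j'}$, so by (ii) $\mathbf U$ is a positive multiple of $\mathbf p_{j'}$. Again $\mathbf Q\cdot\mathbf p_{j'}>0$ in all these events.

Thus every particle $j$ points to a neighbour $j'$. There is one more particle than there are mother–daughter pairs. Some mother $a$ and daughter $b$ must therefore point to each other.

For this pair, consider the set of all $(\theta,\text{best event})$ with $0\le\theta\le1$. It is compact because $\Phi_b$ is continuous. It maps onto $[0,1]$ with connected fibres, so it is connected. On this set the continuous function

$$g=\mathbf Q\cdot(\mathbf p_b-\mathbf p_a)$$

is positive at $\theta=0$ and negative at $\theta=1$. It therefore vanishes for some best event with $0<\theta<1$.

If $a$ and $b$ are moving in that event, (ii) shows that $\mathbf Q$ lies along their common axis, so $g=0$ forces $\mathbf Q=0$. Otherwise both are at rest, and (iii) gives $\mathbf Q=0$. This contradiction proves (8).

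### 3.4 Massless particles

Give each massless particle a mass $\epsilon$, and let $\epsilon\to0$. Along a subsequence, the minimisers in (8) have a fixed $b$ and a convergent $\theta$. Continuity then gives (8) in the limit, unless $b$ becomes massless and $\theta\to1$.

That exception cannot occur. Take an event of the limiting spectrum with $Q^2>0$ and $P_b\ne0$. Its pinned frame would undergo an unbounded boost, making $\Phi_b$ diverge while $m_S^{\max}$ stays bounded.

The sets of allowed energies remain convex, since they are limits of convex sets.

### 3.5 Evaluating the endpoint

Compute a best event at some $\theta$, and follow its pinned frame as $\theta$ is varied. Its energy $E_S$ is a convex function of the rapidity of that frame.

If $g\ge0$, this energy does not decrease as $\theta$ is lowered, so $\Phi_b(\theta')\ge\Phi_b(\theta)$ for all $\theta'<\theta$. If $g\le0$, the same holds for all $\theta'>\theta$. Each convex programme therefore halves an interval containing a minimiser. This completes Result 2.

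Each step also gives rigorous bounds, since its best event satisfies $m_S\le m_S^{\max}\le E_S$. No search over combinations of decay directions is needed.

The lower endpoint is simpler. It is the infimum of $E_S$ over all events in all frames, which by (i) is a single convex programme.

## 4. Pairs of chains, and going beyond them

One might hope to replace (8) by formulae resembling (1). For trees of two-body decays we can say exactly when this is possible.

Call a leg *external* if it is the root or a final-state particle. Every vertex has an external leg precisely when the tree is a single chain, or a root decaying to two chains. We say that an endpoint is *expressible by radicals* if, for every spectrum, it equals one of a fixed finite list of expressions built from the masses and constants by arithmetic and the extraction of roots.

**Result 3.** *For a tree of two-body decays with arbitrary masses, all the endpoints $m_S^{\max}$ are expressible by radicals if and only if every vertex has an external leg. Square roots then suffice.*

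### 4.1 One chain or a pair of chains

Take an event of maximal $m_S$. Let $D_j$ be the selected momentum carried by $j$ or its descendants.

In the rest frame of an internal particle $j$, the vectors $\mathbf D_j$ and $\mathbf Q-\mathbf D_j$ must be collinear. Otherwise a rotation of the descendants of $j$ would increase $m_S$. Hence $P_j$, $D_j$ and $Q$ lie in a common two-dimensional subspace.

From now on work in the rest frame of $Q$. There $\mathbf D_j=\kappa_j\mathbf p_j$ for every moving particle. The same relation holds for external legs, with $\kappa=1$ if the leg is selected and $\kappa=0$ otherwise.

Both $\mathbf D$ and $\mathbf p$ are conserved at each vertex. At a non-collinear vertex the three values of $\kappa$ are therefore equal. One leg is external, so their common value is $0$ or $1$.

Remove the non-collinear vertices. The tree falls into blocks $B$, each with one incoming end and one or more outgoing ends. Define

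$$Q_B=\sum_{j\ \mathrm{outgoing}}\kappa_jP_j-\kappa_{\rm in}P_{\rm in}.$$

Then $\sum_BQ_B=Q$, and conservation of $\mathbf D$ gives $\mathbf Q_B=0$ for each block. Consequently

$$m_S^{\max}=\sum_B\pm\sqrt{Q_B^2}.\tag{9}$$

Each block can be taken to lie along one line. Two adjacent collinear vertices have the same axis if the particle $j$ joining them is moving. They also do if $\mathbf D_j\neq0$, since that vector lies along both axes. In the remaining case we rotate the descendants of $j$ to align the axes, which leaves $Q$ unchanged.

In a collinear decay, the light-cone momenta of a daughter are those of its mother multiplied by $(E^*\pm p^*)/m_{\rm mother}$, in one order or the other. Here $E^*$ and $p^*$ are the daughter's energy and momentum in the mother's rest frame. Each $Q_B^2$ is thus a rational function of the masses and the $p^*$. There are finitely many choices of blocks, weights and signs in (9), which proves the positive half of Result 3.

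### 4.2 A vertex with no external leg

Such a vertex belongs to a sequence

$$A\to qR,\qquad R\to B_1B_2,\qquad B_i\to\ell_iX_i .$$

Select $q$, $\ell_1$ and $\ell_2$, or all their final-state descendants if they are unstable. The rest of the tree then has no effect on the endpoint.

**The endpoint on an open set of spectra.** For real $\kappa$ put $L_0=\kappa P_R+P_q$ and $L_i=\kappa P_{B_i}-P_{\ell_i}$. Then $L_0=Q+L_1+L_2$. The squares $\rho_i=L_i^2$ are the same in every event:

$$\rho_0=\kappa(\kappa-1)m_R^2+\kappa m_A^2+(1-\kappa)m_q^2,$$

$$\rho_i=\kappa(\kappa-1)m_{B_i}^2+\kappa m_{X_i}^2+(1-\kappa)m_{\ell_i}^2\qquad(i=1,2).$$

For massive $X_i$ and $\kappa$ near $1$, all three vectors are future timelike. The reverse triangle inequality then gives

$$m_S\le f(\kappa)\equiv\sqrt{\rho_0}-\sqrt{\rho_1}-\sqrt{\rho_2}.\tag{10}$$

In the rest frame of $L_0$, the energy of $R$ is $d\sqrt{\rho_0}/d\kappa$. Likewise $B_i$ has energy $d\sqrt{\rho_i}/d\kappa$ in the rest frame of $L_i$. Suppose that $f'(\kappa)=0$, and that the three corresponding momenta can form a triangle. The three decays can then be joined into one event with all the $L_i$ at rest, and (10) is saturated.

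This happens at $\kappa=1$ for massless $q$ and $\ell_i$ with

$$(m_A,m_R,m_{B_i},m_{X_i})=(180,120,52,26).$$

The energies are $130=65+65$, and the momenta are $50$, $39$ and $39$. Also $f''(1)=117-125/9\ne0$. By the implicit function theorem, $m_S^{\max}=f(\kappa)$ for all nearby spectra, where $\kappa$ is an analytic solution of $f'=0$.

**Reduction to the stationary point.** The coefficients of the three quadratics $\rho_i$ are invertible linear functions of the squared masses, so we use them as parameters. The argument below applies both when all nine are free and when $q$, $\ell_1$ and $\ell_2$ are massless. In the latter case the constant terms are fixed at zero.

Let $\alpha$ and $\beta$ be the quadratic and linear coefficients of $\rho_0$. Since $f'=0$,

$$\kappa=\frac{\partial m_S^{\max}/\partial\alpha}{\partial m_S^{\max}/\partial\beta}.$$

Suppose the endpoint were expressible by radicals. One expression from the finite list would then hold on an open set. Algebraic extensions of the field of rational functions are closed under differentiation, so $\kappa$ would also be expressible by radicals.

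It remains to show that the minimal polynomial of $\kappa$ has a non-solvable Galois group. A numerical analogue, for a sum of three distances, is due to Bajaj [14].

**A quintic inside the problem.** Consider all complex solutions of

$$s_i^2=\rho_i(\kappa),\qquad \sum_{i=0}^2\frac{\rho_i'(\kappa)}{s_i}=0,\qquad \kappa s_0s_1s_2\ne0,\tag{11}$$

with the coefficients allowed to vary. These solutions form a connected complex manifold. As coordinates one may take $\kappa$, the $s_i$, two of the ratios $\rho_i'(\kappa)/s_i$, and the constant terms if they are free.

The minimal polynomial of the physical $\kappa$ vanishes on an open subset of this manifold, and hence on all of it. Every simple solution of (11) is therefore a branch of the same algebraic function.

Now choose

$$\rho_0=\kappa(\kappa+2),\qquad\rho_1=\kappa(\kappa-2),\qquad\rho_2=16\kappa/u^2,$$

and substitute

$$\kappa=z^2+z^{-2},\qquad (s_0,s_1,s_2)=\sqrt\kappa\,\big(z^{-1}+z,\ z^{-1}-z,\ -4/u\big).$$

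The sum in (11) becomes $4\kappa^{-1/2}\big[(z-z^5)^{-1}-u^{-1}\big]$. The equation is thus

$$z-z^5=u .$$

This irreducible quintic has four distinct simple branch points at finite $u$. Its monodromy group is transitive and generated by transpositions, so it is $S_5$. For generic $u$, its five roots give five distinct simple solutions $\kappa$, as their behaviour $\kappa\sim z^2$ at large $u$ shows.

Take loops in $u$ which generate this group and avoid the exceptional values. Simple solutions persist when the coefficients are perturbed. We may therefore move the loops slightly, if necessary, to avoid the singular locus of the full minimal polynomial. They still permute these five branches as $S_5$.

The Galois group thus has a subgroup mapping onto $S_5$, and it is not solvable. This completes Result 3. It also shows that the $q\ell_1\ell_2$ edge of this five-particle final state has no formula in radicals, even for massless visible particles.

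## 5. Conclusions

Invariant-mass endpoints need not be derived separately for each topology. Equation (1) covers every subset of every chain with massless emissions, on or off shell. Equation (8) covers every decay tree and every spectrum. For two-body decays, Result 3 shows that formulae in radicals stop at a pair of chains.

These results concern a fixed set of particles. They also give the endpoint of the largest of several invariant masses. They do not give the endpoints of the lower-ranked masses studied in [4–6], or thresholds defined with an additional cut.

## Appendix A. The geometry of allowed energies

### A.1 Convexity

Consider one decay of $a$ into daughters $j$, with all masses positive. Energies $E_j\ge m_j$ and $E_a=\sum_jE_j$ are allowed exactly when the magnitudes of the momenta can close into a polygon.

Put $\xi^\pm=E\pm p$. Using energy conservation, the polygon inequalities become

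$$\sum_j\xi_j^-\le\xi_a^-,\tag{A.1}$$

$$\xi_b^++\sum_{j\ne b}\xi_j^-\le\xi_a^+\qquad\text{for every daughter }b.\tag{A.2}$$

In a pinned event, $\mathbf p_a$ and $-\mathbf p_b$ merge into one side of length $p_a+p_b$. This adds the linear condition in (7) and the inequality

$$\xi_b^++\sum_{j\ne b}\xi_j^-\le\xi_a^-.\tag{A.3}$$

A tree has no loops, so the polygons of different decays can always be rotated to fit together. It is therefore enough to show that each inequality defines a convex set.

Each has the form $h(s)+\sum_if_i(E_i)\le0$ with $s\ge0$. Here $h$ is increasing and strictly concave, and the $f_i$ are decreasing and strictly convex:

| Inequality | $s$ | $h$ | $f_i$ |
|---|---|---|---|
| (A.1) | $T_a$ | $-\xi_a^-$ | $\xi_j^-$ |
| (A.2) | $T_b$ | $\xi_b^+$ | $-\xi_a^+$, and $\xi_j^-$ for $j\ne b$ |
| (A.3) | $T_a+T_b$ | $\xi_b^+-\xi_a^-$ | $\xi_j^-$ for $j\ne b$ |

In the last row, $T_a=\theta s$ and $T_b=(1-\theta)s$.

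**A criterion.** The largest allowed $s$ is $\sigma=h^{-1}(-\sum f_i)$. It is defined on the convex set where $-\sum f_i\ge h(0)$, and we must show that it is concave there. Along a line segment in the $E_i$,

$$h'\dot\sigma=-\sum f_i'\dot E_i,\qquad h'\ddot\sigma=|h''|\dot\sigma^2-\sum f_i''\dot E_i^2 .$$

By the Cauchy–Schwarz inequality, $\ddot\sigma\le0$ provided that

$$\sum_i\frac{f_i'^2}{f_i''}\le\frac{h'^2}{|h''|}\qquad\text{wherever } h+\sum_if_i=0.\tag{A.4}$$

An energy that stays at $E_i=m_i$ along the segment contributes nothing to these sums.

As functions of $E$, both choices of $\xi^\pm$ satisfy

$$\xi'=\pm\frac{\xi}{p},\qquad \xi''=\mp\frac{m^2}{p^3},\qquad \frac{\xi'^2}{\xi''}=\frac12\Big(\xi-\frac{\xi^3}{m^2}\Big).$$

We also use Jensen's inequality in the form

$$\sum\frac{\xi_j^3}{m_j^2}\ge\frac{(\sum\xi_j)^3}{(\sum m_j)^2}.\tag{A.5}$$

**The first two inequalities.** Equality in (A.1) or (A.2) reads $\sum_j\xi_j=\xi_a$, with the appropriate superscripts. Condition (A.4) then reduces to $\sum_j\xi_j^3/m_j^2\ge\xi_a^3/m_a^2$. This follows from (A.5), since $\sum_jm_j<m_a$.

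**The pinning inequality.** Let $M=m_a-m_b$, which exceeds $\sum_{j\ne b}m_j$. At equality in (A.3), write $\sum_{j\neq b}\xi_j^-=Mr$ with $0<r<1$. By (A.5),

$$\sum_i\frac{f_i'^2}{f_i''}\le\tfrac12Mr(1-r^2).$$

Put $r_a=\xi_a^-/m_a$, $r_b=\xi_b^+/m_b$ and $d_i=m_i|1-r_i|$. Then $h=d_a+d_b-M$, and at equality $d_a+d_b=M(1-r)$. Hence $r_a=1-d_a/m_a\ge r$ and $r_b\ge1>r$.

Differentiation with respect to $s$ gives, for $i=a,b$,

$$s\,d_i'=\frac{r_i}{1+r_i}\,d_i,\qquad s\,|d_i''|=\frac{2}{(1+r_i)^2}\,d_i' .$$

It follows that

$$s\,h'\ge\frac{Mr(1-r)}{1+r},\qquad s\,|h''|\le\frac{2h'}{(1+r)^2}.$$

Therefore $h'^2/|h''|\ge\tfrac12Mr(1-r^2)$, which proves (A.4).

### A.2 Connectedness

We use repeatedly the fact that a compact set is connected if it maps continuously onto a connected set with connected fibres.

Consider the spatial polygons with given side lengths and one prescribed side. Following [15], describe them by the distances of their corners from one end of that side. These distances range over a convex polytope, cut out by triangle inequalities. Once they are fixed, each successive corner lies on an intersection of two spheres, which is a point, a circle or a sphere. These polygons therefore form a connected set.

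Start with the polygon of the pinned decay, whose first side can point in any direction, and attach the other decays one at a time. This shows that the pinned events with given energies form a connected set.

The best energies maximise a linear function on a convex set, so they too form a convex set. The best events are therefore connected, which completes the proof of property (i).
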